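\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Conformal invariants and the existence of Einstein--Weyl connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the conformal structures which admit an Einstein--Weyl connection by the vanishing of two explicit invariants. The result holds in every signature and every dimension $n\geq 3$, under a non-degeneracy condition satisfied by generic Einstein--Weyl structures.
\end{abstract}
\maketitle

\section{Introduction}
Let $[g]$ be a smooth conformal structure of any signature on a manifold $M$ of dimension $n\geq3$, and let $P$ be the Schouten tensor of $g$. A torsion-free connection $D$ preserving $[g]$ is determined by a one-form $\alpha$. It is Einstein--Weyl if
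$$
\mbox{the trace-free part of}\quad P_{\mu\nu}-\nabla_{(\mu}\alpha_{\nu)}+\alpha_\mu\alpha_\nu\quad\mbox{vanishes}.\eqno{(EW)}
$$
These structures were studied in three dimensions by Cartan \cite{C}, and they appear in twistor theory \cite{H} and in the theory of dispersionless integrable systems \cite{DMT}. See \cite{CP} for a survey. If $[g]$ is given, then $(EW)$ is an overdetermined system for $\alpha$, and the problem is to decide from the curvature of $g$ whether it has a solution.

Closed solutions $\alpha$ correspond locally to Einstein metrics in $[g]$. They satisfy a linear algebraic equation whose coefficients are the Weyl and Cotton tensors. For a generic Weyl tensor this equation determines $\alpha$, and substitution into $(EW)$ gives necessary and sufficient conditions. This was done by Kozameh, Newman and Tod \cite{KNT} in four dimensions, and by Listing \cite{L} and Gover and Nurowski \cite{GN} in general.

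The linear equation is lost when $d\alpha\neq0$. Eastwood and Tod \cite{ET1,ET2} prolonged $(EW)$ to a closed non-linear system with algebraic constraints, and showed that some conformal structures admit no local solution. In three dimensions they solved the problem for flat metrics and for left-invariant metrics on unimodular groups. Randall \cite{R} expressed obstructions to a two-dimensional analogue of $(EW)$ as resultants. As far as we know, no counterpart of the results of \cite{KNT,L,GN} has been found for $(EW)$ in any dimension $n\geq3$.

We shall provide one in all dimensions. Along a null geodesic with tangent $k$, the prolonged system reduces to a Riccati equation for $\alpha(k)$ and a \emph{linear} system for finitely many polynomials in the other unknowns. One component of the constraints is linear in the same polynomials, so a single determinant eliminates everything except $\alpha(k)$. A similar elimination, by repeated differentiation along a fibre, is used for third-order ODEs in \cite{DK}.

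\begin{theorem}\label{main}
For every $n\geq 3$ there are relative conformal invariants $\RR$, $\LL$ and $\Delta$, polynomial in the curvature and its covariant derivatives, with the following properties.
\begin{enumerate}
\item[(a)] If $[g]$ admits an Einstein--Weyl connection, then
$$
\RR=0,\qquad \LL=0.
$$
\item[(b)] If $\Delta$ is non-zero at every point, then these conditions are also sufficient. The connection is then unique, and $\alpha$ is a rational function of the curvature and its derivatives.
\item[(c)] $\Delta\neq0$ for a generic Einstein--Weyl structure, and $\RR\neq0$ for a generic conformal structure.
\end{enumerate}
\end{theorem}

The invariants are defined in Section \ref{secinv} by (\ref{defR}) and (\ref{defL}), and $\alpha$ is given by (\ref{alpha}). They are built from one determinant $\Pi$, whose size is $11$ if $n=3$ and $2(n-1)^2+1$ if $n\geq4$. In (c), generic means that a finite jet at the point considered lies outside a proper algebraic subset.

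As in the conformally Einstein problem, sufficiency is proved under a non-degeneracy assumption. Under the weaker assumption $\Pi\neq0$, Proposition \ref{propalg} still replaces $(EW)$ by algebraic equations. We do not classify the structures with $\Pi=0$, and we do not claim that our invariants have the lowest possible order.

\section{Weyl connections and null geodesics}
The prolongation in this section is, in different notation, that of Eastwood and Tod \cite{ET1,ET2}. We derive the components which we need. The form $\alpha$ is allowed to be complex.

\subsection{Preliminaries}
Let $W$ be the Weyl tensor of $g$, and let
\[
A_{\mu\nu\rho}=\nabla_\mu P_{\nu\rho}-\nabla_\nu P_{\mu\rho},\qquad
B_{\nu\rho}=\nabla^\mu A_{\mu\nu\rho}+W_{\mu\nu\sigma\rho}P^{\mu\sigma}
\]
be the Cotton and Bach tensors. Then $\nabla^\sigma W_{\mu\nu\sigma\rho}=(n-3)A_{\mu\nu\rho}$. The Weyl connection acts on a one-form of conformal weight $w$ by
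\[
D_\mu v_\nu=\nabla_\mu v_\nu+(w-1)\alpha_\mu v_\nu-\alpha_\nu v_\mu+g_{\mu\nu}\alpha^\rho v_\rho .
\]
Equation $(EW)$ says that
\be\label{e1}
\nabla_\mu\alpha_\nu=P_{\mu\nu}+\alpha_\mu\alpha_\nu-\Big(\frac12|\alpha|^2+\lambda\Big)g_{\mu\nu}-F_{\mu\nu},
\ee
where $\lambda$ has weight $-2$ and $F$ is a closed two-form. The Schouten tensor of $D$ is $\hat P=\lambda g+F$. The commutator $[D_\mu,D_\nu]$ acts on vectors by
\be\label{curv}
W_{\mu\nu}{}^\rho{}_\sigma+\delta_\mu^\rho\hat P_{\nu\sigma}-\delta_\nu^\rho\hat P_{\mu\sigma}
-g_{\mu\sigma}\hat P_\nu{}^\rho+g_{\nu\sigma}\hat P_\mu{}^\rho-2F_{\mu\nu}\delta^\rho_\sigma ,
\ee
and on densities of weight $w$ by $-2wF_{\mu\nu}$. The Cotton tensor $2D_{[\mu}\hat P_{\nu]\rho}$ of $D$ equals
\[
S_{\mu\nu\rho}=A_{\mu\nu\rho}+W_{\mu\nu\sigma\rho}\alpha^\sigma .
\]
Put $p_\mu=D_\mu\lambda$. As $dF=0$, we get
\be\label{e2}
D_\rho F_{\mu\nu}=-S_{\mu\nu\rho}+p_\mu g_{\nu\rho}-p_\nu g_{\mu\rho}.
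\ee

A \emph{frame} will be a basis $(k,e_1,\dots,e_{n-2},l)$ of a complexified tangent space whose only non-zero products are $g(k,l)=g(e_i,e_i)=1$. The problem is local, so we orient $M$ and use only one of the two components of the set of frames. Every non-zero null vector occurs as $k$. A vector used as an index denotes contraction, performed after all differentiations. Thus $\nabla_kP_{kl}=k^\mu k^\nu l^\rho\nabla_\mu P_{\nu\rho}$. The indices $i,j$ refer to $e_i,e_j$, and are summed when repeated.

\subsection{Transport equations}
The trace of (\ref{e2}) is $D^\mu F_{\mu\nu}=(1-n)p_\nu$. Therefore
\[
[D^\mu,D_k]F_{\mu k}=(n-2)D_kp_k-D^\mu S_{\mu kk}.
\]
By (\ref{curv}) the left hand side is $(8-n)F_{k\mu}F_k{}^\mu$, the two indices of $F$ contributing $4-n$ and $4$. By (\ref{e1}) we have $D^\mu S_{\mu kk}=\nabla^\mu S_{\mu kk}+(n-5)S_{\alpha kk}=\hat B_{kk}$, where
\[
\hat B_{\mu\nu}=B_{\mu\nu}+(n-4)\big(2A_{\alpha(\mu\nu)}+W_{\alpha\mu\alpha\nu}\big)
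\]
and the index $\alpha$ denotes contraction with the vector dual to $\alpha$. Hence
\be\label{e3}
(n-2)D_kp_k=\hat B_{kk}+(8-n)F_{k\mu}F_k{}^\mu .
\ee
Introduce the notation
\[
a=\alpha_k,\quad b_i=\alpha_i,\quad c=\alpha_l,\quad f_i=F_{ki},\quad h=F_{kl},\quad p=p_k,\quad q=\lambda+h+\tfrac12 b_ib_i,
\]
and write $\p=\nabla_k$. Equations (\ref{e1}), (\ref{e2}) and (\ref{e3}) give
\be\label{transport}
\begin{aligned}
\p a&=a^2+P_{kk}, &\qquad \p h&=2ah+p-b_if_i-S_{klk},\\
\p b_i&=ab_i-f_i+P_{ki}, & \p F_{ij}&=2aF_{ij}+b_if_j-b_jf_i-S_{ijk},\\
\p c&=P_{kl}-q, & \p\lambda&=2a\lambda+p,\\
\p f_i&=3af_i-S_{kik}, & \p p&=4ap+\frac{\hat B_{kk}+(8-n)f_if_i}{n-2}.
\end{aligned}
\ee
The components $S_{\mu\nu k}$ are affine in $(a,b_i)$, and $\hat B_{kk}$ is at most quadratic in these variables. None of them involves $c$. If $n=3$, then $S=A$ and $\hat B_{kk}$ is affine.

\subsection{The constraint in dimensions $n\geq4$}
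Set $m=e_1+\sqrt{-1}\,e_2$, so that $k$ and $m$ span a totally null plane. Let $\Omega(u,v)=W_{kmuv}$, and let $Fu$ and $Pu$ be the vectors dual to $F(u,\cdot)$ and $P(u,\cdot)$. Computing $[D_k,D_m]F_{km}$ from (\ref{curv}) and from (\ref{e2}) shows that
\[
\CC=6f_m^2-\Omega(Fk,m)-\Omega(k,Fm)+D_kS_{kmm}-D_mS_{kmk}
\]
vanishes. The last two terms equal $\nabla_kS_{kmm}-\nabla_mS_{kmk}-3aS_{kmm}+3b_mS_{kmk}$. We eliminate $\nabla\alpha$ using (\ref{e1}), and find
\be\label{c4}
\begin{aligned}
\CC={}&6f_m^2-2\Omega(Fk+a\alpha,m)-2\Omega(k,Fm+b_m\alpha)-(|\alpha|^2+2\lambda)W_{kmkm}\\
&+\nabla_kW_{km\alpha m}+\nabla_mW_{kmk\alpha}-3aA_{kmm}+3b_mA_{kmk}+C_0,
\end{aligned}
\ee
where $C_0=\nabla_kA_{kmm}-\nabla_mA_{kmk}+\Omega(Pk,m)+\Omega(k,Pm)$. Now substitute
\[
\alpha=ck+b_ie_i+al,\qquad Fk=hk+f_ie_i,\qquad Fm=F_{ml}k+F_{mj}e_j-f_ml.
\]
Modulo a combination of $1,b_i,f_i$ with coefficients polynomial in $a$, the result is
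\be\label{c4red}
\CC\equiv 6f_m^2-2W_{kmkj}(F_{mj}+b_mb_j)-(2q+4ac)W_{kmkm}+c\,\nabla_kW_{kmkm}.
\ee

\subsection{The constraint in dimension three}
Here we drop the index from $e_1,b_1,f_1$, and set
\[
y_0=A_{kek},\qquad y_1=A_{kee}=-A_{klk},\qquad y_2=A_{lek}+A_{lke}.
\]
Equation (\ref{e3}) and the identity $[D_\mu,D_\nu]\lambda=4\lambda F_{\mu\nu}$ show that, up to a multiple of $g_{\mu\nu}$,
\[
D_\mu p_\nu=\hat B_{\mu\nu}+5F_{\mu\rho}F_\nu{}^\rho+2\lambda F_{\mu\nu}.
\]
The multiple of $g_{\mu\nu}$ does not contribute to $[D_k,D_e]p_k$. Computing this commutator from (\ref{curv}) and from (\ref{e2}) gives
\[
7fp=G+5(hy_0+fy_1-3fp)+2(\lambda y_0-fp),
\]
where
\begin{gather*}
G=D_k\hat B_{ek}-D_e\hat B_{kk}=\nabla_k\hat B_{ek}-\nabla_e\hat B_{kk}-3a\hat B_{ek}+3b\hat B_{kk},\\
\hat B_{kk}=B_{kk}+2by_0-2ay_1,\qquad \hat B_{ek}=B_{ek}-cy_0+by_1-ay_2 .
\end{gather*}
Put $r=5\lambda+6h+\frac{11}{2}b^2$. After eliminating $\nabla\alpha$ we obtain $\CC=0$, where now
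\be\label{c3}
\begin{aligned}
\CC={}&24fp-y_0(r+5ac)+6y_1(ab-f)-2y_2a^2+c\,\nabla_ky_0\\
&+b\,(2\nabla_ey_0-\nabla_ky_1-3B_{kk})+a\,(\nabla_ky_2-2\nabla_ey_1+3B_{ek})+C_0
\end{aligned}
\ee
and $C_0=\nabla_eB_{kk}-\nabla_kB_{ek}+y_0(P_{kl}+2P_{ee})-3y_1P_{ke}+y_2P_{kk}$.

\section{Einstein--Weyl connections and conformal invariants}\label{secinv}
Let $\cA$ be the ring generated by the frame components of the curvature of $g$ and of its covariant derivatives. We now regard $a,b_i,c,f_i,h,F_{ij},\lambda,p$ as indeterminates, and extend the derivation $\p$ from $\cA$ to polynomials in them by (\ref{transport}). Let $V$ be the free $\cA[a]$-module with the basis
\be\label{basis}
\begin{array}{ll}
1,\ b,\ f,\ bf,\ f^2,\ c,\ q,\ p,\ r,\ fp,\ f^3 &\mbox{if } n=3,\\[3pt]
\mbox{monomials of degree}\leq2\mbox{ in }(b_i,f_i),\ \ c,\ q,\ p,\ \ F_{mj}\ (j\geq 2)\quad&\mbox{if } n\geq4.
\end{array}
\ee
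Its rank $N$ is $11$ or $2(n-1)^2+1$ respectively. Note that $F_{m1}$ is a multiple of $F_{m2}$. The equations (\ref{transport}) show that $\p V\subset V$, and (\ref{c4red}) and (\ref{c3}) show that $\CC\in V$. We can therefore define
\be\label{defPi}
\Pi(a)=\det\big(\CC,\p\CC,\dots,\p^{N-1}\CC\big)\in\cA[a],
\ee
the determinant being taken in the basis (\ref{basis}). Let $d$ be the largest degree in $a$ attained by $\Pi$ over $M$, and set
\[
\Pi_t=t_1\,\p\Pi+\dots+t_d\,\p^d\Pi,
\]
where $t=(t_1,\dots,t_d)$ are parameters. This polynomial has degree at most $2d$. We define $\RR$, $\Delta$ and $\Gamma$ by
\be\label{defR}
\RR=\mathrm{Res}(\Pi,\Pi_t),\qquad \Delta\, a-\Gamma=\mathrm{Sres}_1(\Pi,\Pi_t).
\ee
These are the resultant and the first subresultant for the degrees $(d,2d)$. If $d=1$, we take $\Delta a-\Gamma=\Pi$. If $\Pi$ does not depend on $a$, we take $\RR=\Pi$ and $\Delta=\Gamma=0$. We shall use the following standard properties \cite{BPR}.
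\begin{itemize}
\item Both expressions in (\ref{defR}) vanish at any common root of $\Pi$ and $\Pi_t$.
\item If $\RR=0$ and $\Delta\neq0$, then $\Pi\neq 0$ and a common root exists.
\item If $\deg\Pi=d$, then $\RR=0$ exactly when there is a common root, and $\Delta\neq0$ whenever the greatest common divisor has degree one.
\end{itemize}

At each point of $M$ the quantities $\RR,\Delta,\Gamma$ are polynomial functions of a pair $\phi=(\mbox{frame},t)$. We call them non-zero at the point if they are non-zero for some $\phi$. Given $n+1$ such pairs, with null vectors $k_0,\dots,k_n$ written in any fixed basis, we set
\be\label{defL}
\LL=\det\begin{pmatrix}\Delta(\phi_0)k_0&\cdots&\Delta(\phi_n)k_n\\ \Gamma(\phi_0)&\cdots&\Gamma(\phi_n)\end{pmatrix}.
\ee

Suppose that $g$ is replaced by $e^{2\Upsilon}g$. Then $\alpha$ becomes $\alpha-d\Upsilon$, and $a$ becomes $e^{-\Upsilon}(a-\p\Upsilon)$. The transport equations and $\CC$ were obtained from $D$ alone. Frames which are parallel along a null geodesic for the two metrics differ by a rescaling, a boost of $(k,l)$ and a null rotation about $k$. Each of these operations, and the shift of $\alpha$, multiplies $\CC$ by a non-zero factor. Each changes (\ref{basis}) by a triangular matrix whose diagonal does not involve $a$.

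It follows that $\Pi$ is multiplied by a non-zero factor independent of $a$, and that $\p^j\Pi$ is replaced by a combination of $\Pi,\dots,\p^j\Pi$ with coefficients independent of $a$. The shift of $a$ replaces $\Gamma$ by $\Gamma-\Delta\,\p\Upsilon$, which is a row operation in (\ref{defL}). Thus $\RR$, $\Delta$ and $\LL$ are relative conformal invariants: they change by non-zero factors and by invertible linear substitutions in $t$.

\subsection{Proof of Theorem \ref{main}}
Parts (a), (b) and (c) are proved in this order.

\subsubsection*{Step 1 -- necessity}
Let $\alpha$ be a real or complex solution of $(EW)$. All the expressions $\p^j\CC$ vanish on this solution. The values of the polynomials (\ref{basis}) therefore form a vector in the kernel of the matrix in (\ref{defPi}), and one entry of this vector is $1$. Hence $\Pi(\alpha(k))=0$. Differentiating, we find that
\be\label{algebraic}
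(\p^j\Pi)(\alpha(k))=0,\qquad j=0,\dots,d,
\ee
in every frame. Thus $\RR=0$ and
\be\label{alpha}
\Delta\,\alpha(k)=\Gamma .
\ee
The last row in (\ref{defL}) is then a combination of the others, so $\LL=0$. This proves (a).

\subsubsection*{Step 2 -- sufficiency}
Let $z$ be a function on an open set of frames on which $\Pi\neq0$, and suppose that $z$ is a common root of $\Pi,\p\Pi,\dots,\p^d\Pi$. We claim that
\be\label{riccati}
\p z=z^2+P_{kk}.
\ee
If not, we pass to a smaller open set on which $\tau=\p z-z^2-P_{kk}$ has no zeros and $\Pi=(a-z)^jQ$, with $1\leq j\leq d$ and $Q(z)\neq0$. As $\p(a-z)=(a-z)(a+z)-\tau$, we get
\[
(\p^j\Pi)(z)=j!\,(-\tau)^jQ(z)\neq0,
\]
which is a contradiction. For $z=\alpha(k)$, equation (\ref{riccati}) for all null $k$ is equivalent to $(EW)$. This establishes

\begin{proposition}\label{propalg}
Suppose that $\Pi$ is non-zero at a dense set of points of $M$. Then a smooth one-form $\alpha$ solves $(EW)$ if and only if it satisfies the algebraic equations (\ref{algebraic}).
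\end{proposition}

Now assume that $\RR=\LL=0$ and that $\Delta$ is non-zero at every point. Near a given point choose smooth $\phi_1,\dots,\phi_n$ with $\Delta(\phi_i)\neq0$ and with $k_1,\dots,k_n$ independent. There is a unique smooth complex one-form $\alpha$ which satisfies (\ref{alpha}) at these $\phi_i$. The vanishing of $\LL$ says that it satisfies (\ref{alpha}) at every $\phi$.

Wherever $\Delta(\phi)\neq0$, the polynomials $\Pi$ and $\Pi_t$ have a common root, and this root must be $\Gamma/\Delta=\alpha(k)$. Such $\phi$ are dense, so (\ref{algebraic}) holds, and $\alpha$ solves $(EW)$ by Proposition \ref{propalg}. By Step 1 every complex solution satisfies (\ref{alpha}), so $\alpha$ is unique. In particular it is real, and the local solutions agree on overlaps. This proves (b).

\subsubsection*{Step 3 -- non-degeneracy}
An analytic Einstein--Weyl structure can be written locally as
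\be\label{gauge}
g=\pm(dx^0)^2+\gamma_{IJ}\,dx^Idx^J,\qquad \alpha=\alpha_I\,dx^I,\qquad I,J=1,\dots,n-1.
\ee
To achieve this, solve the non-characteristic equation
\[
\nabla^2x^0(\nabla x^0,\nabla x^0)=|dx^0|^2\alpha(\nabla x^0),
\]
and multiply $g$ by $\pm|dx^0|^2$. In this gauge the $(0I)$ components of $(EW)$ determine $\p_0\alpha_I$. The other components determine $\p_0^2\gamma-\gamma\,\mathrm{tr}_\gamma\p_0^2\gamma$, and hence $\p_0^2\gamma$. Thus $(EW)$ is a Cauchy--Kovalevskaya system. The jets of its solutions are freely parametrised by the jets of $(\gamma,\p_0\gamma,\alpha)$ along $x^0=0$, and genericity in (c) refers to these parameters.

Let $K$ be the field of rational functions of these jets and of a frame. It carries the derivation $\p$. Give order $0$ to the frame, order $j$ to the $j$th derivatives of $\gamma$, and order $j+1$ to the $j$th derivatives of $\alpha$. Let $K_j$ be the subfield of elements of order at most $j$. An element algebraic over $K_j$ will also be said to have order at most $j$. The next lemma is a form of a standard argument from differential algebra.

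\begin{lemma}\label{order}
Let $s\geq1$.
\begin{enumerate}
\item[(i)] If $z_1,\dots,z_\kappa$ are algebraic over $K$ and each $\p z_i$ belongs to $K_s[z_1,\dots,z_\kappa]$, then all the $z_i$ have order less than $s$.
\item[(ii)] If $\p$ acts on a basis of a finite-dimensional $K$-vector space by a matrix with entries in $K_s$, then every $\p$-stable subspace is spanned by vectors with components in $K_{s-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Linearise $(EW)$, in the gauge (\ref{gauge}), at a constant metric and $\alpha=0$. The result is a square system with constant coefficients, whose symbol $\sigma(\xi)$ is invertible at $\xi=dx^0$. Let $\Sigma_j$ be the space of its solutions $(\dot\gamma,\dot\alpha)$ which are homogeneous polynomials of degrees $(j,j-1)$. For $j\geq1$, the jets of order $j$ above a given jet of order $j-1$ form an affine space modelled on $\Sigma_j$. So each $v\in\Sigma_j$ defines a derivation $\delta_v$ of $K_j$, and these derivations span all derivations of $K_j$ over $K_{j-1}$. If $z$ has order at most $j$, then
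\be\label{top}
\delta_v\p z=\delta_{\p_kv}\,z\qquad\mbox{for } v\in\Sigma_{j+1},
\ee
where $\p_k$ is the derivative of a polynomial in the direction $k$.

The map $\p_k:\Sigma_{j+1}\to\Sigma_j$ is onto. Indeed, it is dual to multiplication by the linear form $\xi(k)$ on the cokernel of the polynomial matrix $\sigma^T$. As $k$ is a generic null vector, $\xi(k)$ does not divide $\det\sigma$. Hence $\xi(k)v=\sigma^Tw$ implies that $\xi(k)$ divides $w$, so the multiplication is injective.

It follows from (\ref{top}) that if $z$ has order exactly $j\geq1$, then $\p z$ has order exactly $j+1$. Applying this to a $z_i$ of the highest order proves (i). The entries of the reduced echelon basis of a $\p$-stable subspace satisfy a matrix Riccati equation over $K_s$, so (ii) follows from (i).
\end{proof}

We need some explicit derivations $\delta_v$. Any homogeneous polynomial solution $(\dot g,\dot\alpha)$ of the linearised equation can be put in the gauge (\ref{gauge}) by integrations in $x^0$. This does not change its Cotton tensor if $n=3$, or its curvature if $\dot\alpha=0$. Let $\xi$ be null, let $\psi$ be a power of the linear function $\xi\cdot x$, and write $\theta=\xi\wedge\eta$ with $\eta$ chosen as follows.
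\begin{itemize}
\item For $n\geq4$, let $\xi,\eta$ span a totally null plane, and take $\dot g=\psi\,\eta\otimes\eta$ and $\dot\alpha=0$. Then $\dot P=0$, and $\dot W$ is a non-zero multiple of $\psi''\,\theta\otimes\theta$.
\item For $n=3$, choose $\zeta$ with $\zeta\cdot\xi=1$ and a unit vector $\eta$ orthogonal to $\xi$ and $\zeta$. Take $\dot g_{\mu\nu}=2\psi\,\eta_{(\mu}\zeta_{\nu)}$ and $\dot\alpha=\psi'\eta$. Then $\dot P_{\mu\nu}=\psi''\xi_{(\mu}\eta_{\nu)}=\p_{(\mu}\dot\alpha_{\nu)}$, and $\dot A=\frac12\psi'''\,\theta\otimes\xi$.
\end{itemize}
From now on $s=3$ if $n\geq4$, and $s=4$ if $n=3$. The coefficients of $\CC-C_0$ lie in $K_s$. Let $\delta$ be the derivation given by one of the above solutions of degree $s$, and apply it to these coefficients. For $n\geq4$ we use (\ref{c4}) and $\xi\wedge\theta=0$. For $n=3$ we use (\ref{c3}), the relation $2\xi_k\xi_l+\xi_e^2=0$, and the fact that $(\dot y_0,\dot y_1,\dot y_2)$ is proportional to $(\xi_k^2,\xi_k\xi_e,\frac32\xi_e^2)$. In both cases
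\be\label{var}
\delta(\CC-C_0)=\chi\,(a\xi_l+b_i\xi_i+c\,\xi_k),
\ee
where $\chi$ is a non-zero multiple of $\theta_{km}^2$ or of $\xi_k^2$ respectively. We can arrange that $\chi\neq0$ for a dense set of null vectors $\xi$.

Let $a_0\in K_1$ be the value of $\alpha(k)$ on the generic solution. Substitute $a=a_0$, extend the scalars of $V$ to $K$, and let $\bar V$ be the quotient by the basis element $1$.

\begin{lemma}\label{cyclic}
The elements $\CC,\p\CC,\dots,\p^{N-2}\CC$ form a basis of $\bar V$.
\end{lemma}
\begin{proof}
It is enough to show that the span $U$ of all the $\p^j\CC$ is $\bar V$. The matrix of $\p$ on $\bar V$ has entries in $K_s$. (For $n\geq4$ the Bach tensor occurs only in the coefficient of $1$.) By Lemma \ref{order}, $U$ contains $\delta\CC$. By (\ref{var}) it contains all the $b_i$ and $c$. Applying $\p$, we obtain in turn $f_i$, $q$ and $p-b_if_i$.

Let $n=3$. Modulo $b$ and $f$ we have $\p(p-bf)\equiv4a(p-bf)+6f^2$, so $f^2\in U$. The six elements found so far span a $\p$-stable subspace. The quotient by it has the basis $bf,r,fp,f^3$. In this quotient $\CC=24fp-y_0r$, and
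\begin{gather*}
\p(bf)=4a\,bf,\qquad \p r=2ar-6bf,\\
\p(fp)=7afp+5f^3+y_0\,bf,\qquad \p(f^3)=9af^3.
\end{gather*}
These coefficients lie in $K_3$, so the image of $U$ is defined over $K_2$. A derivation of degree three with $\delta y_0\neq0$ shows that this image contains $r$ and $fp$. It then contains $bf$ and $f^3$ as well.

Let $n\geq4$, and let $U'$ be the image of $U$ in the quotient by the span of the $b_i$ and $f_i$. In this quotient the matrix of $\p$ has entries in $K_2$, so $U'$ is defined over $K_1$. On quadratic monomials $\p$ acts as the derivation
\[
b_i\mapsto ab_i-f_i,\qquad f_i\mapsto3af_i+W_{kikj}b_j .
\]
Let $u,v$ denote null vectors in the span of the $e_i$. The solution of degree two with $\xi=l$ and $\eta=u$ gives, after scaling, a derivation $\delta_u$ with $\delta_uW_{kikj}=u_iu_j$. Such matrices span the trace-free symmetric matrices, and $W_{kikj}$ is trace-free. As $c,q\in U'$, formula (\ref{c4red}) shows that
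\be\label{seed}
f_m^2\in U',\qquad F_{mu}+b_mb_u\in U'\quad\mbox{if } u\cdot m\neq0 .
\ee

Consider the derivations
\[
L_u:\ b_i\mapsto0,\ \ f_i\mapsto u_ib_u,\qquad\qquad E:\ b_i\mapsto-f_i,\ \ f_i\mapsto0 .
\]
Suppose that $Q\in U'$ is a quadratic form with constant coefficients, homogeneous in $b$ and in $f$ separately. Then $L_uQ=\delta_u\p Q$ lies in $U'$ for all $u$. Since $\p Q\in U'$, it follows that $EQ\in U'$. Therefore, if $f_v^2\in U'$ and $u\cdot v\neq0$, then applying $L_u,L_u,E,E$ in succession gives
\[
f_vb_u,\ \ b_u^2,\ \ b_uf_u,\ \ f_u^2\ \in U'.
\]
Starting from $v=m$, we reach every null $u$ in at most two steps. So $U'$ contains $f_vb_u$ whenever $u\cdot v\neq0$ or $u=v$. These products span all the $b_if_j$, including when $n=4$. Applying $E$ and $L_u$ gives all the $f_if_j$ and $b_ib_j$. Finally (\ref{seed}) gives the $F_{mj}$, and $p-b_if_i$ gives $p$.
\end{proof}

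We next show that $a_0$ is a simple root of $\Pi\in K[a]$. Suppose that it is not. Work over $K[\epsilon]/(\epsilon^2)$ with $a=a_0+\epsilon$, so that $\p\epsilon=2a_0\epsilon$ and $\Pi=0$. By Lemma \ref{cyclic} there is a unique linear functional $\Lambda=\Lambda_0+\epsilon\Lambda_1$ on $V$ with $\Lambda(1)=1$ which annihilates $\CC,\dots,\p^{N-2}\CC$. Here $\Lambda_0$ is evaluation on the generic solution. As $\Pi=0$, the functional $\Lambda$ also annihilates $\p^{N-1}\CC$.

The linear functional $X\mapsto\p(\Lambda X)-\Lambda(\p X)$ then vanishes on the basis $1,\CC,\dots,\p^{N-2}\CC$, so it is zero. For every element $X$ of (\ref{basis}), the coefficient of $\epsilon$ gives
\[
\p(\Lambda_1X)+2a_0\Lambda_1X=\Lambda_1(\p X)+\Lambda_0\Big(\frac{d}{da}\p X\Big).
\]
We have $\Lambda_1(1)=0$, and the values of $\Lambda_0$ on (\ref{basis}) have order at most three. So this is an inhomogeneous linear system over $K_s$ for the values $\Lambda_1X$. By Lemma \ref{order} these values have order less than $s$. Now apply $\delta$ to the relation
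\[
\Lambda_1(\CC)+\Lambda_0\Big(\frac{d\CC}{da}\Big)=0 .
\]
The polynomial $d\CC/da$ involves only $a,b_i,c$, whose values have order one. Thus (\ref{var}) gives $\xi_l+\Lambda_1(b_i)\xi_i+\Lambda_1(c)\xi_k=0$ for a dense set of null vectors $\xi$. This is impossible, so the root is simple. In particular $\Pi\neq0$.

Let $z$ be any common root of $\Pi,\dots,\p^d\Pi$ in the algebraic closure of $K$. The argument of Step 2 shows that $z$ satisfies (\ref{riccati}). Hence $w=z-a_0$ satisfies
\[
\p w-w^2=2a_0w .
\]
By Lemma \ref{order}, $w$ has order zero. The left hand side is then independent of the free variables $\alpha_I$, whereas $a_0=\alpha_Ik^I$ is not. So $w=0$. We have shown

\begin{proposition}\label{propgen}
For a generic Einstein--Weyl structure and a generic frame, the greatest common divisor of $\Pi,\p\Pi,\dots,\p^d\Pi$ is $a-\alpha(k)$. In particular $\Delta\neq0$.
\end{proposition}

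It remains to consider a generic conformal structure. Replace $K$ by the field of rational functions of a frame and of the jets of an unconstrained metric. Lemma \ref{order} and (\ref{top}) still hold, with $\Sigma_j$ the space of all symmetric tensors whose components are homogeneous of degree $j$. The polynomial $\Pi$ is non-zero, because it is non-zero on some Einstein--Weyl jets.

Suppose that $\RR=0$. Then $\Pi$ and $\Pi_t$ have a common root for every $t$. As $\Pi$ has finitely many roots, $\Pi,\dots,\p^d\Pi$ have a common root $z$. It satisfies (\ref{riccati}), so its order is at most one. Take $v=(e_1\cdot x)^2\,l\otimes l\in\Sigma_2$. Then $\p_kv=0$, so $\delta_v(\p z-z^2)=0$ by (\ref{top}). But $\delta_vP_{kk}=-1/(n-2)$, which contradicts (\ref{riccati}). Therefore $\RR\neq0$, and Theorem \ref{main} is proved. \qed

\section{Examples}
\noindent
{\bf 1.} Let $g$ be flat. If $n\geq4$, then $\CC=6f_m^2$. If $n=3$, then
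\[
\CC=24fp,\qquad \p\CC-7a\,\CC=120f^3 .
\]
In both cases $F=0$. (For $n=4$ one uses both orientations.) We recover the result of Eastwood and Tod \cite{ET1,ET2} that conformally flat Einstein--Weyl structures come locally from metrics of constant curvature. The value of $\alpha$ at a point is arbitrary, so $\Pi=0$.

\vskip2ex\noindent
{\bf 2.} Let $g$ be a Sasakian three-metric with unit contact form $\omega$ and constant transverse curvature $\kappa$. The trace-free part of $P$ is that of $(4-\kappa)\,\omega\otimes\omega$, so $\alpha=\beta\omega$ solves $(EW)$ when $\beta^2=\kappa-4$. For $\kappa\neq4$ this gives two complex solutions. Hence $\Delta=0$, and the case $\kappa>4$ shows that uniqueness in Theorem \ref{main} needs the non-degeneracy assumption.

This family also provides a check on (\ref{c3}). Take $\kappa=0$ and a frame with $\omega_k=1$ and $\omega_e=0$, and put $\iota=\nabla_k\omega_e=\pm\sqrt{-1}$. Then
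\begin{gather*}
a=2c=-p=\beta,\qquad f=-\iota\beta,\qquad b=h=0,\qquad \lambda=\tfrac12,\\
(y_0,y_1,y_2)=(12\iota,0,-6\iota),\qquad C_0=54\iota .
\end{gather*}
The non-zero terms of $\CC$ add up to $(-96+90-48+54)\iota=0$.

\vskip2ex\noindent
{\bf 3.} A third-order ODE with vanishing W\"unschmann invariant defines a Lorentzian conformal structure on its solution space, and this structure depends only on the contact class of the ODE. Its Einstein--Weyl connections arise from those equations in the contact class whose Cartan invariant vanishes \cite{C,T}. If $\Delta\neq0$, then such an equation exists locally if and only if $\RR=\LL=0$.

\end{document}
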